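\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Isotropic diffusions in arbitrary domains]{Exit Times and Stochastic Homogenization of Isotropic Diffusions in Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

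\begin{document}

\begin{abstract}
In dimension $d\geq3$, the Dirichlet problem for the isotropic diffusions in random environment of Sznitman and Zeitouni is known, by work of Fehrman, to homogenize in bounded domains with an exterior ball condition. It is shown here to homogenize almost surely in any open set, for sources in $L^p$ with $p>d/2$. The exceptional event cannot be chosen independently of the domain, even among Wiener regular domains, and the threshold is identified. One event serves for all domains in which the mean exit time of Brownian motion, started at distance $s$ from the boundary, is at most $\exp(-\kappa\abs{\log s}^{1/d})$ with $\kappa$ large, and this is in general false for $\kappa$ small. When that mean exit time decays like a power of $s$, an algebraic rate holds outside an event of probability $\exp(-c\abs{\log\e}^d)$, which is the optimal order.
\end{abstract}

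\maketitle

\section{Introduction}

This paper determines in which domains, and with what probability, the Dirichlet problem homogenizes for the generator
\begin{equation}\label{gen}
L=\tfrac12\tr(A(x,\omega)D^2)+b(x,\omega)\cdot D\quad\textrm{on }\R^d,\quad d\geq3.
\end{equation}
The coefficients are stationary, bounded, Lipschitz and uniformly elliptic, with a finite range of dependence. The model of interest is that of Sznitman and Zeitouni \cite{SZ}. There, in addition, the law of the field $(A,b)$ is invariant under the orthogonal maps preserving the union of the coordinate axes, and $\abs{A-I}$ and $\abs b$ are bounded by a sufficiently small constant. The theorems below hold for that model, and more generally under assumption \eqref{steady} of Section \ref{s_prelim}.

For an open set $U\subset\R^d$, consider
\begin{equation}\label{eq}
\left\{\begin{array}{ll}\frac12\tr(A(\frac x\e,\omega)D^2u^\e)+\frac1\e b(\frac x\e,\omega)\cdot Du^\e=g&\textrm{in }U,\\ u^\e=f&\textrm{on }\partial U.\end{array}\right.
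\end{equation}
Let $E^\e_x$ be the quenched expectation for the diffusion generated by the operator in \eqref{eq}, and let $\tau_U=\inf\{t\geq0:X_t\notin U\}$. The solution of \eqref{eq} is understood to be
\begin{equation}\label{rep}
u^\e(x)=E^\e_x\Big(f(X_{\tau_U})1_{\{\tau_U<\infty\}}-\int_0^{\tau_U}g(X_t)\,dt\Big),\qquad x\in\ov U.
\end{equation}
The same formula, with the expectation $\ov E_x$ of a Brownian motion having the effective variance $\ov\alpha$, defines the solution $\ov u$ of
\begin{equation}\label{hom}
\tfrac{\ov\alpha}2\Delta\ov u=g\;\textrm{ in }U,\qquad\ov u=f\;\textrm{ on }\partial U.
\end{equation}

Fehrman \cite[Theorem 1.1]{F} proved that, on an event of full probability, $u^\e\to\ov u$ uniformly for continuous data in every bounded domain with an exterior ball condition. The first result removes all hypotheses on the domain. Regularity of a boundary point always refers to the Laplacian, and an open set is called regular if all of its boundary points are.

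\begin{thm}\label{t_any}
Let $U\subset\R^d$ be any open set. There is an event $\Omega_U$ of full probability on which the following holds. For all compactly supported $f\in C(\partial U)$ and $g\in L^p(\R^d)$ with $p>d/2$, the solutions $u^\e$ converge to $\ov u$, as $\e\to0$, uniformly on every closed subset of $\ov U$ that contains no irregular boundary point. In particular, the convergence is locally uniform in $U$, and it is uniform on $\ov U$ if $U$ is regular.
\end{thm}

The range of $p$ is optimal, since $\ov u$ may be unbounded when $p=d/2$.

The event in \cite{F} does not depend on the domain, and it is natural to ask how far that statement extends. For bounded $U$, set
$$w_U(x)=\ov E_x(\tau_U)\quad\textrm{and}\quad m_U(s)=\sup\{w_U(x):\dist(x,U^c)\leq s\}.$$
Then $U$ is regular if and only if $m_U(s)\to0$ as $s\to0$. An exterior ball condition gives $m_U(s)\leq Cs$. A uniform exterior cone condition, or the capacity density condition, gives $m_U(s)\leq Cs^\beta$ for some $\beta>0$. The relevant condition turns out to be the much weaker
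\begin{equation}\label{threshold}
m_U(s)\leq\exp\big(-\kappa\abs{\log s}^{1/d}\big)\quad\textrm{for all sufficiently small }s.
\end{equation}

\begin{thm}\label{t_all}
There exist $\kappa^*<\infty$ and an event $\Omega_0$ of full probability on which the following holds. For every bounded open set $U$ satisfying \eqref{threshold} with $\kappa=\kappa^*$, every $f\in C(\partial U)$ and every $g\in L^p(U)$ with $p>d/2$, the solutions $u^\e$ converge to $\ov u$ uniformly on $\ov U$.
\end{thm}

An algebraic rate was obtained in \cite[Theorem 1.2]{F} under the exterior ball condition, and the proof bounds the probability of failure at scale $\e$ by a fixed power of $\e$. The next theorem enlarges the class of domains and finds the true order of this probability.

\begin{thm}\label{t_rate}
Let $\beta\in(0,1]$ and $K\geq1$. There exist $\theta\in(0,\frac12]$ and $c,C>0$ such that, for every $\e\in(0,1)$ and $t\geq\e^\theta$, outside an event of probability at most
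$$C\exp\big(-c\log^d(t/\e)\big),$$
the estimate
$$\norm{u^\e-\ov u}_{L^\infty(U)}\leq t\,\big(\norm f_{C^{0,\beta}(\R^d)}+\norm g_{C^{0,\beta}(\R^d)}\big)$$
holds for all $f,g\in C^{0,\beta}(\R^d)$ and all open $U\subset B_1$ with $m_U(s)\leq Ks^\beta$ for $s>0$.
\end{thm}

In particular, every moment of the error with respect to the environment tends to zero. Theorems \ref{t_all} and \ref{t_rate} are both sharp as soon as the drift can form traps and repelling regions. Call the environment \emph{nestling} if there are $c_0,C>0$ such that, for each choice of sign and every $\rho\geq d$,
\begin{equation}\label{nestling}
\PP\big(\pm b(x)\cdot x\geq c_0\abs x\textrm{ whenever }d\leq\abs x\leq\rho\big)\geq\exp(-C\rho^d).
\end{equation}

\begin{thm}\label{t_sharp}
There are nestling environments which satisfy the hypotheses of \cite{SZ} with $A=I$ and with $\sup\abs b$ as small as desired. In every nestling environment satisfying \eqref{steady}, the following hold.

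{\rm(i)} There is $\kappa_*>0$ such that, almost surely, there exist a domain $U\subset B_1$ satisfying \eqref{threshold} with $\kappa=\kappa_*$ and a point $x\in U$ at which $u^\e(x)$ does not converge to $\ov u(x)$, for $f=0$ and $g=-1$.

{\rm(ii)} For $U=B_1$, $f=0$ and $g=-1$, for all small $\e$ and all $t\in[\e^{1/2},e^{c/\e}]$,
$$\PP\big(\abs{u^\e(0)-\ov u(0)}>t\big)\geq\exp\big(-C\log^d(t/\e)\big).$$
\end{thm}

Thus each regular domain homogenizes almost surely, and yet in a nestling environment there is almost surely a regular domain that does not. For uniformly elliptic equations in divergence form there is no such obstruction, because their Green functions are deterministically comparable to that of the Laplacian \cite{LSW}. The substitute here is the following estimate, on which Theorems \ref{t_any}, \ref{t_all} and \ref{t_rate} rest.

\begin{thm}\label{t_green}
There is a stationary field $\Lambda\geq1$ such that the Green function $G$ of $L$ on $\R^d$ satisfies
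$$\Lambda(y)^{-1}\abs{x-y}^{2-d}\leq G(x,y)\leq\Lambda(y)\abs{x-y}^{2-d}\quad\textrm{for all }x\neq y,$$
and, for all $t\geq1$,
\begin{equation}\label{tail}
\PP\Big(\sup_{\abs y\leq1}\Lambda(y)>t\Big)\leq C\exp(-c\log^dt).
\end{equation}
\end{thm}

The only input from earlier work on the model is the rate of \cite{F} in the unit ball, for quadratic polynomials. Smallness and isotropy enter only there, and they are not removed from that input. The exponent $\theta$ is not optimized, and the constants $\kappa_*$ and $\kappa^*$ are not matched.

There are three difficulties. First, the input contains no useful bound on probabilities. A deterministic inequality shows that a single bad region, however bad, moves the exit law from a ball by at most a multiple of its own diameter. Two distant bad regions are independent, and iteration yields a stretched exponential bound.

Second, no such bound is true for exit times, because of traps. The exponent $d$ in \eqref{tail} is obtained by averaging the cost of leaving or reaching a point over all rays through it. About $H^d$ independent regions must be atypical before every ray costs more than a multiple of $H$.

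Third, the complement of $U$ may have empty interior. Closeness to a Brownian path, which is what the coupling of \cite{F} provides, then says nothing about whether the diffusion exits. The exit is detected instead through the Green potential of a measure carried by $U^c$. For a fixed domain, most of this measure sits where $\Lambda$ is bounded. A domain chosen after the environment can put all of it inside repelling regions, whose depth at scale $\e$ is of order $\abs{\log\e}^{1/d}$. This is the origin of \eqref{threshold}.

The discrete model was treated by Bricmont and Kupiainen \cite{BK}, and the continuous invariance principle is due to \cite{SZ}. Exit laws from balls were analyzed on the lattice by Bolthausen and Zeitouni \cite{BZ} and Baur and Bolthausen \cite{BB}, with exceptional probabilities of order $\exp(-c\log^2R)$ at scale $R$. Baur \cite{Baur} studied exit times under an additional symmetry. The closest works are those of Fehrman \cite{F3,F}, on the cases $g=0$ and $g\neq0$ of \eqref{eq}. Without drift, Green function bounds are due to Armstrong and Lin \cite{AL}, Guo and Tran \cite{GT}, and Armstrong, Fehrman and Lin \cite{AFL}. The tails in that setting are stretched exponential.

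Several ideas are borrowed. The distinction between one and two bad regions is used in \cite{BZ}. The reduction to quadratic polynomials is standard in nondivergence form, see \cite{CS,AS}. The perturbed fundamental solutions of Lemma \ref{l_hit} come from \cite{AL,GT}. Traps of logarithmic radius, and the strategy of forcing the particle onto one of many independent routes, come from the work of Sznitman \cite{S} and Berger \cite{Be} on ballistic walks. The domain in Theorem \ref{t_sharp} is built from holes slightly above the critical size of Cioranescu and Murat \cite{CM}.

Section \ref{s_prelim} fixes the notation and hypotheses. Section \ref{s_ind} proves the stretched exponential bound for exit laws, and Section \ref{s_green} proves Theorem \ref{t_green}. Exit times are estimated for balls in Section \ref{s_ball} and near a rough boundary in Section \ref{s_bdry}. Theorems \ref{t_any} and \ref{t_all} are proved in Section \ref{s_hom}, Theorem \ref{t_rate} in Section \ref{s_rate}, and Theorem \ref{t_sharp} in Section \ref{s_sharp}.

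\section{Preliminaries}\label{s_prelim}

\subsection{Notation}

Write $\ov L=\frac{\ov\alpha}2\Delta$ and $\Gamma(x)=\abs x^{2-d}$. The quenched law of the diffusion generated by $L$ is $P_x$, so that $P^\e_x$ is the law of $\e X_{\cdot/\e^2}$ under $P_{x/\e}$. The entrance time of a closed set $F$ is $T_F=\tau_{F^c}$. The \emph{cost} of a set of paths is minus the logarithm of its quenched probability. By the strong Markov property, costs add when prescriptions are concatenated. The capacity $\capa F$ of a compact set is the largest mass of a measure $\mu$ on $F$ with $\Gamma*\mu\leq1$. A \emph{quadratic} is a polynomial of degree at most two. The positive constants $c$ and $C$ are deterministic and may depend on the law of the environment.

\subsection{The Random Environment}

On a probability space $(\Omega,\mathcal F,\PP)$, the field $(A,b)$ is stationary under the translations of $\R^d$. The matrix $A$ is symmetric and, for a constant $\nu\geq1$,
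\begin{equation}\label{coeff}
\nu^{-1}I\leq A\leq\nu I,\qquad\abs b\leq\nu,\qquad A\textrm{ and }b\textrm{ are $\nu$-Lipschitz}.
\end{equation}
For a constant $R_0$,
\begin{equation}\label{range}
\textrm{the restrictions of $(A,b)$ to sets at distance at least $R_0$ are independent}.
\end{equation}
Finally, there are $\ov\alpha,\delta_0>0$ such that, for every quadratic $q$, the solution of \eqref{eq} with $U=B_1$, $f=q$ and $g=\ov Lq$ satisfies
\begin{equation}\label{input}
\e^{-\delta_0}\norm{u^\e-q}_{L^\infty(B_1)}\to0\quad\textrm{in probability as }\e\to0.
\end{equation}
Throughout the paper,
\begin{equation}\label{steady}
\textrm{assume $d\geq3$, stationarity, \eqref{coeff}, \eqref{range} and \eqref{input}.}
\end{equation}

The model of \cite{SZ} satisfies \eqref{input}. Indeed, \cite[Theorem 1.2]{F} states in particular that, for that model, for $U=B_1$ and for bounded Lipschitz $f$ and $g$, there are $c,C>0$ such that almost surely $\norm{u^\e-\ov u}_{L^\infty(B_1)}\leq C\e^c$ for all sufficiently small $\e$.

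One consequence of \eqref{range} is used repeatedly. Suppose that random variables are indexed by a $cr$-separated set, with $r\geq1$, and that each depends only on the coefficients within distance $Cr$ of its index. Then they split into a bounded number of classes, each of which consists of independent variables.

\subsection{A Remark on Green Functions and Potential Theory}

The following classical facts hold for every $\omega$. By iterating a barrier at unit scale, for any curve of length $\ell$ from $x$ to $x'$,
\begin{equation}\label{force}
P_x\big(X\textrm{ reaches }\ov B_{1/4}(x')\textrm{ while staying within }\tfrac12\textrm{ of the curve}\big)\geq e^{-C(1+\ell)}.
\end{equation}

For a ball $B$, the Green function $G_B(x,\cdot)$ is the density of the occupation measure before $\tau_B$. It increases with $B$, and $G=\lim_{R\to\infty}G_{B_R}$. The function $G_B(\cdot,y)$ is $L$-harmonic away from $y$ and vanishes on $\partial B$. Moreover, $G_B$ is bounded above and below by multiples of the Green function of the Laplacian in $B$, with constants depending only on $d$, $\nu$ and the radius \cite{HS}. If $\mu\neq0$ is a finite measure on a compact set $F\subset B$ and $G_B\mu=\int G_B(\cdot,y)\,\mu(dy)$ is bounded, then
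\begin{equation}\label{potential}
P_x(T_F<\tau_B)\geq\frac{G_B\mu(x)}{\sup G_B\mu}.
\end{equation}
This follows by stopping $G_B\mu(X_t)$ on a neighborhood of $F$ and letting the neighborhood shrink.

Two results on the Laplacian are needed, see \cite[Chapters 5--7]{AG}. By Wiener's test, $x_0\in\partial U$ is regular if and only if $\sum_kr_k^{2-d}\capa(\ov B_{r_k}(x_0)\setminus U)=\infty$, where $r_k$ is any decreasing geometric sequence. Since the irregular points form a polar set, a bounded subharmonic function in a bounded open set is nonpositive if its upper limit at every regular boundary point is nonpositive.

\section{The Inductive Estimate and Probabilistic Statement}\label{s_ind}

This section shows that the exit law from a large ball is close to that of Brownian motion outside an event of stretched exponential probability. For a smooth function $\phi$ and a ball $B$, put
$$M^\phi_t=\phi(X_t)-\phi(X_0)-\int_0^t\ov L\phi(X_s)\,ds,\qquad\mathcal D_B(\phi)=\sup_{y\in B}\abs{E_y(M^\phi_{\tau_B})}.$$
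Thus $\mathcal D_B(\phi)$ is the homogenization error in $B$ when the homogenized solution is $\phi$. If $\sigma\leq\sigma'$ are stopping times and the path lies in $B$ during $[\sigma,\sigma')$, the strong Markov property at $\sigma$ and $\sigma'$ gives
\begin{equation}\label{stop}
\abs{E_y(M^\phi_{\sigma'}-M^\phi_\sigma\mid\mathcal F_\sigma)}\leq2\mathcal D_B(\phi)1_{\{\sigma<\sigma'\}}.
\end{equation}
Here $B$ and $\phi$ may depend on $X_\sigma$. For $B=B_r(x)$, define
\begin{align*}
\cE(x,r)&=\sup\{\mathcal D_B(h):\Delta h=0\textrm{ and }\abs h\leq1\textrm{ in }B_{2r}(x)\},\\
\cQ(x,r)&=\sup\{\mathcal D_B(q):q\textrm{ a quadratic with }\abs q\leq1\textrm{ in }B\}.
\end{align*}
Both quantities depend only on the coefficients in $\ov B$, are continuous in $(x,r)$, and are invariant under parabolic rescaling of the process. Also $\cE\leq2$. By \eqref{stop},
\begin{equation}\label{mono}
\cQ(z,r)\leq C(R/r)^2\cQ(x,R)\quad\textrm{if }B_r(z)\subset B_R(x),
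\end{equation}
and, for $y\in B$ and any stopping time $\tau\leq\tau_B$,
\begin{equation}\label{square}
\big|E_y\abs{X_\tau-y}^2-d\ov\alpha E_y(\tau)\big|\leq8r^2\cQ(x,r).
\end{equation}

Paths will often be cut into steps whose displacement is bounded below. The expected number of such steps taken in a bounded set is finite, since the expected duration of each is bounded below.

\begin{lem}\label{l_smooth}
Let $B=B_r(x)$ and suppose that $\cQ(x,r)\leq1$. For $\phi\in C^3(\ov B)$, $y\in B$ and any stopping time $\tau\leq\tau_B$,
$$\abs{E_y(M^\phi_\tau)}\leq C\cQ(x,r)^{1/3}\sum_{j=0}^3r^j\norm{D^j\phi}_{L^\infty(B)}.$$
\end{lem}

\begin{proof}
Rescale so that $r=1$ and the sum equals one. Take any $\eta\in(0,1]$ with $\eta\geq\cQ(x,r)$, and put $s=4\eta^{1/3}$. Let $\sigma_0=0$ and $\sigma_{k+1}=\tau\wedge\inf\{t\geq\sigma_k:\abs{X_t-X_{\sigma_k}}=s\}$. Let $n$ be the expected number of $k$ with $\sigma_k<\tau$. By \eqref{square}, $E_y(\tau)\leq C$. Every step but the last has displacement $s$, so \eqref{square} applied to each step gives
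$$(n-1)s^2\leq d\ov\alpha E_y(\tau)+8\eta n\leq C+\tfrac12s^2n.$$
Hence $n\leq Cs^{-2}$. On the $k$-th step replace $\phi$ by its second order Taylor polynomial at $X_{\sigma_k}$. The polynomial contributes at most $C\eta$ by \eqref{stop}, and the remainder at most $C(s^3+s(\sigma_{k+1}-\sigma_k))$. The total is at most $C(n\eta+ns^3+s)\leq C\eta^{1/3}$.
\end{proof}

In particular $\cE\leq C\cQ^{1/3}$. The quadratics form a finite dimensional space, so \eqref{input} yields $\delta\in(0,\frac12]$ with
\begin{equation}\label{start}
\lim_{r\to\infty}\PP\big(\max(\cE(0,r),\cQ(0,r))>r^{-\delta}\big)=0.
\end{equation}

Let $Z_r=(r/\sqrt d)\Z^d$. An \emph{$r$-step} from $y$ runs the diffusion until it leaves $B_r(z)$. Here the \emph{label} $z$ is a nearest point of $Z_r$ to $y$, chosen by a fixed rule, so that $\abs{y-z}\leq r/2$. The next lemma is deterministic.

\begin{lem}\label{l_rec}
{\rm(a)} Let $N\geq8$ and suppose that $\cE(z,r)\leq\eta$ for all $z\in Z_r\cap B_{(N+1)r}(x)$. Then $\cE(x,Nr)\leq CN\eta$. If $\eta\leq c/N$, the expected number of successive $r$-steps begun before $\tau_{B_{Nr}(x)}$ is at most $CN^2$.

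{\rm(b)} Let $N\geq40$. With $z,z'$ ranging over $Z_r\cap B_{2Nr}$, put
$$\eta_1=\max_z\cE(z,r),\qquad\eta_2=\max_{\abs{z-z'}\geq3r}\min(\cE(z,r),\cE(z',r)).$$
Then $\cE(0,Nr)\leq C_1(N^{-1}\eta_1+N^2\eta_2)$, where $C_1$ depends only on $d$.
\end{lem}

\begin{proof}
Rescale so that $r=1$, and let $\tau$ be the exit time from the ball of radius $N$.

(a) Since $\cE\leq2$, it may be assumed that $\eta\leq c/N$. On $\partial B_1(z)$ the function $\abs{\cdot-x}^2$ agrees with the affine function $\abs{\cdot-x}^2+1-\abs{\cdot-z}^2$, whose slope is at most $CN$. A complete step therefore increases $\abs{X-x}^2$ in mean by at least $\frac34-CN\eta\geq\frac12$. Summing over the steps begun before $\tau$ bounds their expected number by $2(N+2)^2$.

If $h$ is harmonic with $\abs h\leq1$ in $B_{2N}(x)$, then $\abs{Dh}\leq C/N$ in $B_{3N/2}(x)$. Subtracting a constant from $h$ and using \eqref{stop}, each step, stopped at $\tau$, contributes at most $C\eta/N$ to $\abs{E_y(M^h_\tau)}$. This proves (a).

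(b) It may be assumed that $\eta_2\leq cN^{-2}$. Let $z_*$ attain $\eta_1$. From a point $y$ with $\abs{y-z_*}\geq4$, take an ordinary step. Its label is at distance at least $\frac72$ from $z_*$, and so satisfies $\cE(z,1)\leq\eta_2$. From a point with $\abs{y-z_*}<4$, take instead a long step, which ends on leaving $B_8(z_*)$. Let $n$ and $n_*$ be the expected numbers of ordinary and long steps begun before $\tau$. A long step changes $\abs X^2$ by at most $CN$, so as in (a),
$$n\leq CN^2+CNn_*.$$
Now consider $V=\min(\Gamma(\cdot-z_*),4^{2-d})$. A long step decreases $V$ by $4^{2-d}-8^{2-d}$. For an ordinary step with label $z$, the function $\Gamma(\cdot-z_*)$ is harmonic and bounded by one in $B_2(z)$, lies above $V$, and equals $V$ at the starting point. So $V$ increases in mean by at most $\eta_2$, and
$$n_*\leq C(1+\eta_2n).$$
Together these give $n\leq CN^2$ and $n_*\leq C$.

Long steps occur only if $\abs{z_*}<N+4$. In that case $B_{16}(z_*)\subset B_{3N/2}$, and $\cE(z_*,8)\leq C\eta_1$ by (a). Summing \eqref{stop} over all steps gives $\cE(0,N)\leq CN^{-1}(n\eta_2+n_*\eta_1)$.
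\end{proof}

\begin{prop}\label{p_good}
Assume \eqref{steady}. There is $\gamma\in(0,\delta/2)$ with the following property. Call $B_r(x)$ \emph{good} if $\cE(x,r)\leq r^{-\gamma}$, and \emph{bad} otherwise. For all $k\geq1$ and $R\geq1$,
$$\PP\big(\textrm{some ball $B_r(x)$ with $r\geq R$ and $\abs x\leq r^k$ is bad}\big)\leq C_k\exp(-R^\gamma).$$
\end{prop}

\begin{proof}
Fix $N\geq40$ with $C_1/N\leq\frac14N^{-\delta}$, and $\vartheta\in(0,1)$ with $C_1N^2\vartheta\leq\frac12N^{-\delta}$. Fix $\zeta\in(0,1)$ with $\vartheta^\zeta\geq\frac34$. The claim is that, if $r_0$ is large enough,
\begin{equation}\label{claim}
\PP\big(\cE(0,r)>2t(r_0/r)^\delta\big)\leq\exp(-t^\zeta)\quad\textrm{for all }t\geq1\textrm{ and }r>0.
\end{equation}
This is trivial for $r\leq r_0$. It therefore suffices to pass from $r$ to $Nr$ when $Nr>r_0$. Take $r_0\geq NR_0$, so that $r\geq R_0$.

Put $\eta=2t(r_0/r)^\delta$. By Lemma \ref{l_rec}(b), the event $\cE(0,Nr)>N^{-\delta}\eta$ forces $\eta_1>2\eta$ or $\eta_2>\vartheta\eta$. For $t\geq1/\vartheta$, stationarity and \eqref{range} bound its probability by
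$$CN^d\exp(-2^\zeta t^\zeta)+CN^{2d}\exp(-\tfrac32t^\zeta).$$
This is at most $\exp(-t^\zeta)$ for $t\geq t_0$, where $t_0\geq1/\vartheta$ does not depend on $r_0$. For $1\leq t\leq t_0$, the probability is at most $\PP(\cE(0,Nr)>(Nr)^{-\delta})$. By \eqref{start}, this is below $\exp(-t_0^\zeta)$ once $r_0$ is large. This proves \eqref{claim}.

Hence $\PP(\cE(0,r)>r^{-\delta/2})\leq C\exp(-cr^{\zeta\delta/2})$ for $r\geq1$. Fix $0<\gamma<\zeta\delta/2$. By Lemma \ref{l_rec}(a), for large $S$, a bad ball $B_r(x)$ with $r\in[S,2S]$ produces a point $z\in Z_{S/8}\cap B_{3S}(x)$ with $\cE(z,S/8)>(S/8)^{-\delta/2}$. A union bound over these points and over $S=2^jR$ completes the proof.
\end{proof}

\section{Tail Estimates for the Green Function}\label{s_green}

Every $\psi\in C(\partial B_1)$ is a uniform limit of harmonic polynomials. Therefore, uniformly over good balls $B=B_r(x)$, points $y\in B$ and orthogonal maps $O$,
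\begin{equation}\label{weak}
(E_y-\ov E_y)\,\psi\big(O(X_{\tau_B}-x)/r\big)\to0\quad\textrm{as }r\to\infty.
\end{equation}
Fix a constant $\rho_0\geq4$ large enough for the next two lemmas. A \emph{chain} of length $n$ consists of points $x_0,\dots,x_n$ and balls $B_{r_i}(x_i)$, $0\leq i<n$, whose radii $r_i=\abs{x_{i+1}-x_i}\geq\rho_0$ are nondecreasing.

\begin{lem}\label{l_chain}
Suppose that all balls of a chain are good. From any point of $\ov B_{r_0/2}(x_0)$, the cost of reaching $B_{r_{n-1}/4}(x_n)$ within the union of the closed balls is at most $Cn$.
\end{lem}

\begin{proof}
Apply \eqref{weak} to a bump function on the sphere. From any point of $\ov B_{r_i/2}(x_i)$, the diffusion leaves $B_{r_i}(x_i)$ through $B_{r_i/4}(x_{i+1})$ with probability at least $c$.
\end{proof}

Let $\cX(y)$ be the least $\rho\geq\rho_0$ such that $B_{\abs{x-y}/4}(x)$ is good whenever $\abs{x-y}\geq\rho$. By Proposition \ref{p_good}, for all $k\geq1$ and $\rho\geq1$,
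\begin{equation}\label{Xtail}
\PP\Big(\sup_{\abs y\leq\rho^k}\cX(y)>\rho\Big)\leq C_k\exp(-c\rho^\gamma).
\end{equation}

\begin{lem}\label{l_hit}
If $\abs x\geq\rho\geq\cX(0)$, then
$$c(\rho/\abs x)^{d-2}\leq P_x(T_{\ov B_\rho}<\tau_{B_{3\abs x}})\leq P_x(T_{\ov B_\rho}<\infty)\leq C(\rho/\abs x)^{d-2}.$$
\end{lem}

\begin{proof}
Let $Y_0=x$, and let $Y_{k+1}$ be the point at which the path next leaves $B_{\abs{Y_k}/4}(Y_k)$. The function $\psi(y)=\abs y^{2-d-\gamma/2}$ is homogeneous and strictly subharmonic away from the origin. For $\abs y\geq\cX(0)$ and $\rho_0$ large, \eqref{weak} and the definition of a good ball give
$$E_y\psi(Y_1)\geq(1+c)\psi(y),\qquad\abs{E_y\Gamma(Y_1)-\Gamma(y)}\leq C\abs y^{-\gamma}\Gamma(y)\leq c\psi(y).$$
So $(\Gamma-\psi)(Y_k)$ is a supermartingale and $(\Gamma+\psi)(Y_k)$ is a submartingale as long as $\abs{Y_k}\geq\rho$. Also $\psi\leq\Gamma/2$ outside $B_{\rho_0/2}$.

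The path cannot meet $\ov B_\rho$ before some $Y_k$ lies in $\ov B_{4\rho/3}$, so the supermartingale gives the upper bound. Stop the submartingale when $\abs{Y_k}\leq\rho$ or $\abs{Y_k}\geq2\abs x$. Until then the path stays in $B_{3\abs x}$. If $\pi$ is the probability of the first alternative, then
$$\abs x^{2-d}\leq\tfrac32\big(\pi(3\rho/4)^{2-d}+(2\abs x)^{2-d}\big).$$
Since $\frac32\,2^{2-d}\leq\frac34$, this gives the lower bound.
\end{proof}

The field in Theorem \ref{t_green} will control Green functions of balls as well. Define $\Lambda(y)$ to be the least $\lambda\geq1$ such that, for all $x\neq y$,
\begin{equation}\label{Lambda}
G(x,y)\leq\lambda\Gamma(x-y),\qquad G_{B_R(y)}(x,y)\geq\lambda^{-1}\Gamma(x-y)\;\textrm{ if }R>\max(\lambda,4\abs{x-y}).
\end{equation}
It is governed by the probabilities of escaping from, and of entering, a ball of unit size:
$$\pi_{\rm out}=\inf_{\abs x=3}P_x(T_{\ov B_2}=\infty),\qquad\pi_{\rm in}(\rho)=\inf_{\abs x=\rho}P_x(T_{\ov B_2}<\tau_{B_{3\rho}}).$$

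\begin{lem}\label{l_green}
If $\rho\geq\cX(0)$, then $\sup_{\abs y\leq1}\Lambda(y)\leq C\rho^{d-2}(\pi_{\rm out}^{-1}+\pi_{\rm in}(\rho)^{-1})$. In particular,
\begin{equation}\label{crude}
\Lambda(y)\leq\exp(C\cX(z))\quad\textrm{whenever }\abs{y-z}\leq1.
\end{equation}
\end{lem}

\begin{proof}
Let $\abs y\leq1$, $R>3$ and $M=\max_{\abs x=2}G_{B_R}(x,y)$. For $\abs x\geq2$, optional stopping gives $G_{B_R}(x,y)\leq MP_x(T_{\ov B_2}<\infty)$. For $\abs x\leq2$, it follows that
$$G_{B_R}(x,y)=G_{B_3}(x,y)+E_xG_{B_R}(X_{\tau_{B_3}},y)\leq C\Gamma(x-y)+(1-\pi_{\rm out})M.$$
Hence $M\leq C/\pi_{\rm out}$. Lemma \ref{l_hit} now gives $G(x,y)\leq C\rho^{d-2}\pi_{\rm out}^{-1}\Gamma(x-y)$ for all $x$.

For the lower bound, $G_{B_3}(x,y)\geq c\Gamma(x-y)\geq c$ when $\abs x\leq2$. If $R>4\max(\rho,\abs{x-y})$, then $B_R(y)\supset B_{3\max(\rho,\abs x)}$. From a point with $\abs x\geq2$, the diffusion reaches $\partial B_\rho$ within this ball with probability at least $c\min(1,(\rho/\abs x)^{d-2})$. It then reaches $\ov B_2$ with probability at least $\pi_{\rm in}(\rho)$. So $G_{B_R(y)}(x,y)\geq c\pi_{\rm in}(\rho)\Gamma(x-y)$.

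For \eqref{crude}, translate so that $z=0$ and take $\rho=\cX(0)$. By \eqref{force}, $\pi_{\rm in}(\rho)\geq e^{-C\rho}$. Likewise $\pi_{\rm out}\geq e^{-C\rho}$, by forcing the path to distance $C\rho$ and applying Lemma \ref{l_hit}.
\end{proof}

The bound \eqref{crude} does not even give $\Lambda$ a finite moment. To improve it, define for $r\geq1$ the crossing cost
$$\cC(z,r)=-\log\inf_{x,x'\in\ov B_{2r}(z)}P_x\big(T_{\ov B_{r/4}(x')}<\tau_{B_{4r}(z)}\big).$$
It depends only on the coefficients in $B_{4r}(z)$, and $\cC(z,r)\leq Cr$ by \eqref{force}.

\begin{lem}\label{l_cross}
Assume \eqref{steady} and let $\xi=\gamma/5$. There is $s_0$ such that $\PP(\cC(0,r)>s)\leq\exp(-sr^\xi)$ for all $r\geq1$ and $s\geq s_0$.
\end{lem}

\begin{proof}
Since $\cC(0,r)\leq Cr$ and $s_0$ may be enlarged, it suffices to treat large $r$ and $s\leq Cr$. Only pairs with $\abs{x-x'}>r/4$ need be considered.

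Suppose that all balls of radius $r/8$ centered in $\ov B_{2r}$ are good. A chain of at most $32$ of them along the segment from $x$ to $x'$ shows that $\cC(0,r)\leq s_0$. So $\PP(\cC(0,r)>s_0)\leq C\exp(-cr^\gamma)$, which settles the case $s\leq r^{\gamma/2}$.

Let $r^{\gamma/2}\leq s\leq Cr$. Put $H=c's$, with $c'$ small enough that $H\leq r/10$, and put $a=H^{-3/4}$. Fix $y,y'\in\Z^d\cap B_{2r+d}$ with $\ell=\abs{y'-y}\geq r/5$. Choose at least $ca^{1-d}\geq cH^{3/2}$ unit vectors $v$, mutually $10a$ apart and within $\frac1{100}$ of $(y'-y)/\ell$. For each of them form the chain
$$x_i=y+t_iv,\qquad t_i=H(1+a)^i,\qquad r_i=at_i\geq H^{1/4},$$
ending at the first $n$ with $t_n\geq\ell$. Its length is at most $CH^{3/4}\log r$. By Proposition \ref{p_good}, all of its balls are good with probability at least $\frac12$. Different chains are at distance at least $aH\geq R_0$, so these events are independent. Therefore, outside an event of probability at most
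$$Cr^{2d}2^{-cH^{3/2}}\leq\exp(-sr^\xi),$$
every pair $(y,y')$ has a chain of good balls.

Given $x,x'$, take nearest lattice points $y,y'$. Force the path from $x$ to the beginning of a good chain by \eqref{force}, and follow the chain by Lemma \ref{l_chain}. The path stays in $B_{4r}$ and ends within $\ell/100+2a\ell+d<r/4$ of $x'$. The cost is at most $CH+CH^{3/4}\log r$, which is less than $s$ if $c'$ is small and $r$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_green}]
Only \eqref{tail} remains to be shown. Let $H$ be large and $\lambda=\xi/(2d)$. Put
$$\rho_j=2^jH,\qquad r_j=2^{(1+\lambda)j},\qquad n_j=\rho_j/r_j=2^{-\lambda j}H,\qquad1\leq j\leq J,$$
where $J$ is the last index with $n_J\geq100$. Then $n_J<200$, and $\rho=\rho_J$ satisfies $cH^{1/\lambda}\leq\rho\leq H^{1+1/\lambda}$. Let $W_j$ be a maximal $r_j/2$-separated subset of the shell $S_j=\{\rho_j\leq\abs x\leq2\rho_j\}$. It has at most $Cn_j^d$ points.

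Lemma \ref{l_cross} gives $\mathbb E\exp(\frac12r^\xi\cC(0,r))\leq\exp(Cr^\xi)$. Split $W_j$ into independent classes and apply the exponential Chebyshev inequality to each. For a large constant $C_2$,
\begin{equation}\label{shell}
\sum_{z\in W_j}\cC(z,r_j)\leq C_2n_j^d
\end{equation}
outside an event of probability at most $C\exp(-n_j^dr_j^\xi)\leq C\exp(-2^{\xi j/2}H^d)$. Since $\gamma/\lambda=10d$, it follows from \eqref{Xtail} that, outside an event of probability at most $C\exp(-cH^d)$, the bound \eqref{shell} holds for all $j$ and $\cX(0)\leq\rho^{1/2}$. Fix such an environment.

The proportion of unit vectors $v$ whose ray $\R_+v$ passes within $r_j$ of a given $z\in W_j$ is at most $Cn_j^{1-d}$. By averaging, there is a direction $v$ with
\begin{equation}\label{ray}
\sum_{j=1}^J\;\sum_{z\in W_j,\;\dist(z,\R_+v)\leq r_j}\cC(z,r_j)\leq C\sum_{j=1}^Jn_j\leq CH.
\end{equation}

Suppose that $y,y'\in S_j$ satisfy $\abs{y-y'}\leq r_j/2$, and choose $z\in W_j$ within $r_j/2$ of $y$. Then the diffusion passes from any point of $\ov B_{r_j}(y)$ to $\ov B_{r_j/4}(y')$, and from any point of $\ov B_{r_j}(y')$ to $\ov B_{r_j/4}(y)$, at cost at most $\cC(z,r_j)$. It does so inside $B_{4r_j}(z)\subset B_{3\rho}\setminus\ov B_H$. Divide the part of the ray in $S_j$ into equal segments of length between $r_j/4$ and $r_j/2$. Since $r_{j+1}/4\leq r_j$, the corresponding moves can be concatenated in either direction, and each $z$ is used at most five times. By \eqref{ray}, travelling along the ray between $\rho_1v$ and $2\rho v$, in either direction, costs at most $CH$.

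To escape from $\partial B_3$, force the path to $\ov B_{1/4}(\rho_1v)$ avoiding $\ov B_2$, and follow the ray outward. By Lemma \ref{l_hit}, the path then never returns to $\ov B_{\rho^{1/2}}$ with probability at least $\frac12$. So $\pi_{\rm out}\geq e^{-CH}$.

To enter from $\partial B_\rho$, first travel along this sphere to $\rho v$. This takes at most $Cn_J\leq C$ moves, each of cost at most $C_2n_J^d\leq C$. Then follow the ray inward, and force the path into $\ov B_2$. So $\pi_{\rm in}(\rho)\geq e^{-CH}$.

Lemma \ref{l_green} gives $\sup_{\abs y\leq1}\Lambda(y)\leq e^{CH}$, and \eqref{tail} follows on taking $H=C^{-1}\log t$.
\end{proof}

\section{The Exit Time from Large Balls}\label{s_ball}

The quantity $\cE$ sees only the exit position. The Green function bounds now permit an estimate of $\cQ$, which also sees the exit time.

\begin{prop}\label{p_Q}
Assume \eqref{steady}. There is $\theta_0\in(0,1)$ such that, for $R\geq1$,
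$$\PP\big(\cQ(0,R)>R^{-\theta_0}\big)\leq C\exp(-c\log^dR).$$
\end{prop}

\begin{proof}
Call $B_r(z)$ \emph{exceptional} if $\cQ(z,r)>r^{-\delta/4}$, and let $\pi$ be the probability of this event. For large $r$, \eqref{mono} and \eqref{start} show that, with probability at least $\frac12$, no ball of radius $r$ contained in $B_{r^{1+\delta/4}}$ is exceptional. Among these there are $cr^{d\delta/4}$ independent balls. So $(1-\pi)^{cr^{d\delta/4}}\geq\frac12$, and $\pi\leq Cr^{-d\delta/4}$.

Let $R$ be large, and write $R=Nr$ with $N=r^{\gamma/4}$. Consider the balls $B_r(z)$ with $z\in Z_r\cap B_{2R}$, and the event that all of them are good, at most $N^{1/2}$ of them are exceptional, and
$$\lambda:=\sup_{B_{3R}}\Lambda\leq N^{1/6}.$$
An independent class of these balls contains $k$ exceptional members with probability at most $(CN^d\pi)^k\leq2^{-k}$. Together with Proposition \ref{p_good} and \eqref{tail}, this shows that the event fails with probability at most $C\exp(-c\log^dR)$. Suppose that it holds.

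By \eqref{Lambda}, the expected total time spent in $B_r(z)$ is at most $C\lambda r^2$. In particular, $\cQ(z,r)\leq C\lambda$. A complete $r$-step from $y$ with label $z$ is spent in $B_r(z)$ and lasts in mean at least
$$\int_{B_{r/20}(y)}G_{B_{r/3}(y')}(y,y')\,dy'\geq c\lambda^{-1}r^2.$$
So the expected number of steps with a given label is at most $C\lambda^2$. By Lemma \ref{l_rec}(a), the expected number of all steps begun before $\tau_{B_R}$ is at most $CN^2$.

Let $q$ be a quadratic with $\abs q\leq1$ in $B_R$. On $B_{2r}(z)$, the function $q-q(z)$ is the sum of an affine function bounded by $C/N$ and a quadratic bounded by $C/N^2$. By \eqref{stop}, a step with label $z$, stopped at $\tau_{B_R}$, contributes at most $C(N^{-1}r^{-\gamma}+N^{-2}\cQ(z,r))$. Therefore
$$\cQ(0,R)\leq CN^2\big(N^{-1}r^{-\gamma}+N^{-2}r^{-\delta/4}\big)+CN^{1/2}\lambda^3N^{-2}\leq C/N.$$
Since $N$ is a fixed positive power of $R$, the proposition follows.
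\end{proof}

For a large constant $C_3$, let $\Omega_0$ be the event that, for every integer $k\geq1$ and all sufficiently large $R$,
\begin{equation}\label{Omega}
\sup_{B_R}\Lambda\leq\exp\big(C_3(\log R)^{1/d}\big),\qquad\cQ(0,R)\leq C_3R^{-\theta_0},\qquad\sup_{B_R}\cX\leq R^{1/k},
\end{equation}
and that $\sup_{R\geq1}R^{-d}\int_{B_R}\Lambda^k<\infty$. This event has full probability. Indeed, \eqref{Omega} follows from \eqref{tail}, Proposition \ref{p_Q} and \eqref{Xtail} by the Borel--Cantelli lemma along dyadic $R$, together with \eqref{mono}. The last condition follows from the ergodic theorem, since $\Lambda$ has all moments.

The rescaled Green function satisfies
$$G^\e(x,y)=\e^{2-d}G(x/\e,y/\e)\leq\Lambda(y/\e)\Gamma(x-y).$$
Now $\Gamma$ is locally in $L^{p'}$ for every $p'<d/(d-2)$. So H\"older's inequality with three factors shows that, on $\Omega_0$, for $p>d/2$ and $g$ supported in $B_D$,
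\begin{equation}\label{Lp}
\sup_{\e\leq1}\sup_{x\in\R^d}E^\e_x\int_0^\infty\abs{g(X_t)}\,dt\leq C(\omega,p,D)\norm g_{L^p}.
\end{equation}
The same bound holds for Brownian motion.

\section{Estimates for the Exit Time Near the Boundary}\label{s_bdry}

Two boundary estimates are proved. The first is quantitative and holds for all regular domains at once. The second is qualitative and concerns a single set, fixed in advance. Write
$$\Lambda_\e=\sup_{\abs y\leq4/\e}\Lambda(y),\qquad\cQ_\e=\cQ(0,1/\e),\qquad\Xi=\Lambda_\e^3\big(m_U(s)+s^2\big)+\cQ_\e^{1/3}s^{-3}.$$

\begin{prop}\label{p_barrier}
Let $U\subset B_1$ be open and regular. If $\cQ_\e\leq1$ and $\e\Lambda_\e\leq s\leq1$, then
$$E^\e_x(\tau_U)\leq w_U(x)+C\Xi\quad\textrm{for all }x\in U,$$
where $C$ does not depend on $U$.
\end{prop}

\begin{proof}
Write $w=w_U$, which vanishes outside $U$, and $m=m_U(s)+s^2$. Coupling two Brownian motions by translation, until one of them exits, gives $\abs{w(x)-w(x')}\leq m_U(\abs{x-x'})$. So $w$ is continuous on $\R^d$.

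For any $x$, the function $w+\abs{\cdot-x}^2/(d\ov\alpha)$ is harmonic in $U$. It has the sub-mean value property at points of $U^c$, because $w$ is nonnegative and vanishes there. It is therefore subharmonic, and
$$\mu=\ov Lw+1$$
is a nonnegative measure carried by $U^c$. By the Poisson--Jensen formula on $B_s(x)$, $\int_{B_s(x)}(\Gamma(x-y)-s^{2-d})\,\mu(dy)\leq Cm$. Hence $\int_{B_{s/2}(x)}\Gamma(x-y)\,\mu(dy)\leq Cm$ for every $x$. Partition $\R^d$ into congruent cubes $Q$ of diameter $s$, and let $\mu_Q$ be the restriction of $\mu$ to $Q$. It follows that $\mu(Q)\leq Cs^{d-2}m$ and
\begin{equation}\label{local}
\Gamma*\mu_Q\leq Cm\quad\textrm{on }\R^d.
\end{equation}

Let $\varphi_s$ be a standard mollifier supported in $B_s$. The main point is that
\begin{equation}\label{soft}
E^\e_x\int_0^{\tau_U}(\varphi_s*\mu)(X_t)\,dt\leq C\Lambda_\e^3m.
\end{equation}
Only cubes within distance $s$ of $U$ contribute. For such a cube, with center $z$, put $F_Q=\ov B_{2s}(z)$ and $B_Q=B_{12s}(z)$. The function $\varphi_s*\mu_Q$ is supported in $F_Q\cap\ov B_4$ and is bounded by $Cs^{-d}\mu(Q)$. For $x'\in F_Q$, the upper bound in \eqref{Lambda} gives
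$$E^\e_{x'}\int_0^{\tau_{B_Q}}(\varphi_s*\mu_Q)(X_t)\,dt\leq C\Lambda_\e s^{2-d}\mu(Q).$$
For $y\in\ov Q$ one has $B_{11s}(y)\subset B_Q$ and $11s>\max(\e\Lambda_\e,4\abs{x'-y})$. So the lower bound in \eqref{Lambda} gives $G^\e_{B_Q}(x',y)\geq c\Lambda_\e^{-1}s^{2-d}$. Applying \eqref{potential} to $\mu_Q$ on the compact set $\ov Q\setminus U$, and using \eqref{local},
$$P^\e_{x'}(\tau_U<\tau_{B_Q})\geq\frac{c\,s^{2-d}\mu(Q)}{\Lambda_\e^2m}.$$
Thus the expected integral of $\varphi_s*\mu_Q$ over an excursion from $F_Q$ to $\partial B_Q$ is at most $C\Lambda_\e^3m$ times the probability of leaving $U$ during that excursion.

Split the cubes into a bounded number of classes, in each of which the balls $\ov B_Q$ are disjoint. For one class, let $[\sigma_k,\sigma_k']$ be the successive excursions from a set $F_Q$ to the corresponding $\partial B_Q$. The contribution of the class to \eqref{soft} is at most
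$$C\Lambda_\e^3m\sum_kP^\e_x(\sigma_k<\tau_U<\sigma_k')\leq C\Lambda_\e^3m.$$
This proves \eqref{soft}.

Finally, let $\phi=\varphi_s*w$. Then $\ov L\phi=\varphi_s*\mu-1$, $0\leq\phi\leq w+m$ and $\norm\phi_{C^3}\leq Cs^{-3}$. By the definition of $M^\phi$,
$$E^\e_x(\tau_U)\leq\phi(x)+E^\e_x\int_0^{\tau_U}(\varphi_s*\mu)(X_t)\,dt+E^\e_x(M^\phi_{\tau_U}).$$
The result follows from \eqref{soft} and Lemma \ref{l_smooth}.
\end{proof}

For a set that does not depend on the environment, the factor $\Lambda_\e$ can be avoided.

\begin{prop}\label{p_cap}
Assume \eqref{steady}. There is $c>0$ such that, for every ball $\ov B_r(z)\subset B_2$ and every compact $F\subset\ov B_r(z)$, almost surely,
$$\liminf_{\e\to0}\inf_{x\in\ov B_r(z)}P^\e_x(T_F<\tau_{B_{10r}(z)})\geq c\,r^{2-d}\capa F.$$
\end{prop}

\begin{proof}
Let $\mu$ be a measure on $F$ with $\Gamma*\mu\leq1$ and mass $\capa F>0$. Fix a constant $M$ with $\PP(\cX(0)\leq M)\geq\frac34$. Let $A_n(y)$ be the event that $B_{\abs{x-y}/4}(x)$ is good whenever $M\leq\abs{x-y}\leq n^{1/2}$. Let $\mu_n$ be the restriction of $\mu$ to the set of $y$ for which $A_n(ny/2)$ occurs. Then $\mathbb E\mu_n(F)\geq\frac34\mu(F)$.

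Partition $\R^d$ into cubes $Q$ of side $n^{-1/2}$. The variables $\mu_n(Q)$ split into a bounded number of independent classes. Since $\Gamma*\mu\leq1$ and $d\geq3$, they satisfy $0\leq\mu_n(Q)\leq\mu(Q)\leq Cn^{-1/2}$. By Hoeffding's inequality,
$$\PP\big(\mu_n(F)<\tfrac12\mu(F)\big)\leq C\exp(-c\mu(F)n^{1/2}).$$
So almost surely $\mu_n(F)\geq\frac12\mu(F)$ for all large $n$.

By \eqref{Omega}, for large $n$ and $y\in F$, the event $A_n(ny/2)$ implies $\cX(ny/2)\leq M$. If $n\leq2/\e\leq n+1$, then $\abs{y/\e-ny/2}\leq1$. Hence \eqref{crude} gives $\Lambda(y/\e)\leq e^{CM}$ for $\mu_n$-almost every $y$. For small $\e$, \eqref{Lambda} now shows that $G^\e_{B_{10r}(z)}\mu_n\leq e^{CM}$ everywhere. Using the balls $B_{9r}(y)$, it also shows that $G^\e_{B_{10r}(z)}\mu_n\geq e^{-CM}(2r)^{2-d}\mu_n(F)$ on $\ov B_r(z)$. Apply \eqref{potential}.
\end{proof}

\begin{cor}\label{c_wiener}
Assume \eqref{steady} and let $U\subset B_1$ be open. There is an event $\Omega_U\subset\Omega_0$ of full probability on which, for every regular point $x_0\in\partial U$,
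$$\lim_{\e\to0,\;x\to x_0}E^\e_x\big(\abs{X_{\tau_U}-x}^2+\tau_U\big)=0.$$
\end{cor}

\begin{proof}
Let $\Omega_U$ be the part of $\Omega_0$ on which the conclusion of Proposition \ref{p_cap} holds for $F=\ov B_r(z)\setminus U$, for all balls $\ov B_r(z)\subset B_2$ with rational center and radius. Put $r_k=21^{-k}$, and choose rational $z_k$ with $\abs{z_k-x_0}\leq r_k$. Then $\ov B_{r_k}(x_0)\subset\ov B_{2r_k}(z_k)$ and $B_{20r_k}(z_k)\subset B_{r_{k-1}}(x_0)$. By the strong Markov property, for $0\leq j<n$,
$$\limsup_{\e\to0,\;x\to x_0}P^\e_x(\tau_{B_{r_j}(x_0)}\leq\tau_U)\leq\prod_{k=j+1}^n\big(1-c\,r_k^{2-d}\capa(\ov B_{r_k}(x_0)\setminus U)\big).$$
By Wiener's test, the product tends to zero as $n\to\infty$. Since $j$ is arbitrary, $E^\e_x\abs{X_{\tau_U}-x}^2\to0$. Then $E^\e_x(\tau_U)\to0$ by \eqref{square}, because $\cQ_\e\to0$.
\end{proof}

\section{The Proof of Homogenization}\label{s_hom}

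The first boundary estimate leads to a deterministic bound for the error.

\begin{prop}\label{p_error}
Assume the hypotheses of Proposition \ref{p_barrier}. Let $f$ and $g$ be bounded functions on $\R^d$ with concave moduli of continuity $\sigma_f$ and $\sigma_g$. Then
$$\norm{u^\e-\ov u}_{L^\infty(U)}\leq C\big(\sigma_f(\Xi^{1/2})+\sigma_g(s)+(\norm f_{L^\infty}+\norm g_{L^\infty})\,\Xi\big).$$
\end{prop}

\begin{proof}
By \eqref{square}, $E^\e_x(\tau_U)\leq C$. So replacing $g$ by $\varphi_s*g$ changes both solutions by at most $C\sigma_g(s)$. Make this replacement, and let $V=\{x:\dist(x,U^c)>s\}$.

For $x\in U\setminus V$, Proposition \ref{p_barrier} and \eqref{square} give $E^\e_x(\tau_U+\abs{X_{\tau_U}-x}^2)\leq C\Xi$. By Jensen's inequality,
$$\abs{u^\e(x)-f(x)}\leq C\sigma_f(\Xi^{1/2})+C\norm g_{L^\infty}\Xi.$$
The same holds for $\ov u$, which proves the estimate on $U\setminus V$.

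By interior estimates for \eqref{hom} at scale $s$ and a cutoff, there is a function $\phi$ equal to $\ov u$ near $\ov V$ with $\norm\phi_{C^3(\R^d)}\leq Cs^{-3}(\norm f_{L^\infty}+\norm g_{L^\infty})$. For $x\in V$, the strong Markov property gives
\begin{equation}\label{interior}
(u^\e-\ov u)(x)=E^\e_x\big((u^\e-\ov u)(X_{\tau_V})\big)+E^\e_x(M^\phi_{\tau_V}).
\end{equation}
The first term has just been estimated, and the second is bounded by Lemma \ref{l_smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_all}]
Fix $\omega\in\Omega_0$. Replacing $(U,\e)$ by $(U/D,\e/D)$, assume that $U\subset B_1$ and that \eqref{threshold} holds with $\kappa^*/2$. By \eqref{Lp} and density, it suffices to treat $g\in C^\infty_c(\R^d)$. Extend $f$ to a continuous function of compact support.

Take $s=\e^{\theta_0/12}$. By \eqref{Omega}, for small $\e$ the hypotheses of Proposition \ref{p_error} hold, $\cQ_\e^{1/3}s^{-3}\leq Cs$, $\Lambda_\e^3s^2\leq s$, and
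$$\Lambda_\e^3m_U(s)\leq\exp\Big(\big(4C_3-\tfrac12\kappa^*(\theta_0/12)^{1/d}\big)\abs{\log\e}^{1/d}\Big).$$
If $\kappa^*>8C_3(12/\theta_0)^{1/d}$, then $\Xi\to0$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_any}]
Suppose first that $U$ is bounded. As above, assume that $U\subset B_1$ and $g\in C_c^\infty(\R^d)$, and fix $\omega$ in the event of Corollary \ref{c_wiener}. For either sign, put $v^\e=\pm(u^\e-\ov u)$. Following \cite{BP}, define on $\ov U$ the bounded upper semicontinuous function
$$v^*(x)=\limsup_{\e\to0,\;y\to x}v^\e(y).$$
By Corollary \ref{c_wiener}, $v^*$ vanishes at every regular boundary point.

Let $B$ be a ball with $\ov B\subset U$, and let $h$ be a harmonic polynomial with $v^*\leq h$ on $\partial B$. Let $\phi$ be a smooth function equal to $h\pm\ov u$ near $\ov B$. As in \eqref{interior}, for $x\in B$,
$$(v^\e-h)(x)=E^\e_x\big((v^\e-h)(X_{\tau_B})\big)+E^\e_x(M^\phi_{\tau_B}).$$
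The last term tends to zero uniformly by Lemma \ref{l_smooth}, so $v^*\leq h$ in $B$. Harmonic polynomials are dense in $C(\partial B)$, and therefore $v^*$ is subharmonic in $U$. The maximum principle recalled in Section \ref{s_prelim} gives $v^*\leq0$ in $U$. Since this holds for both signs, $u^\e-\ov u\to0$ uniformly on compact subsets of $\ov U$ without irregular boundary points.

For general $U$, intersect the events obtained for $U\cap B_D$ over $D\in\mathbb N$. Extend $f$ continuously to $\R^d$ with compact support, and choose $D_0$ so that $B_{D_0}$ contains the supports of $f$ and $g$. By \eqref{Lp} and Lemma \ref{l_hit}, for small $\e$,
$$\abs{u^\e(x)}+\abs{\ov u(x)}\leq C'\abs x^{2-d}\quad\textrm{if }\abs x\geq D_0,$$
where $C'$ depends on $\omega$ and the data but not on $\e$. By the strong Markov property, for $D>D_0$ the solutions in $U$ and in $U\cap B_D$ differ by at most $C'D^{2-d}$ on the smaller set. Regularity of a boundary point is a local property. The theorem follows on letting $\e\to0$ and then $D\to\infty$.
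\end{proof}

\begin{cor}
Assume \eqref{steady} and let $U$ be bounded and open. On $\Omega_U$, for every $x\in U$, the law of $\tau_U$ under $P^\e_x$ converges, together with all of its moments, to the law of the Brownian exit time.
\end{cor}

\begin{proof}
The function $\phi^\e_k(x)=E^\e_x(\tau_U^k)$ is given by \eqref{rep} with $f=0$ and $g=-k\phi^\e_{k-1}$. If $\phi^\e_{k-1}$ converges boundedly and pointwise in $U$ to its Brownian counterpart, then it converges in $L^d(U)$. By \eqref{Lp} and Theorem \ref{t_any}, $\phi^\e_k$ then converges boundedly and pointwise as well. The Brownian exit time has an exponential tail, so its moments determine its law.
\end{proof}

\section{The Rate of Homogenization}\label{s_rate}

\begin{proof}[Proof of Theorem \ref{t_rate}]
Constants may now depend on $\beta$ and $K$. Normalize the data so that the sum of their H\"older norms is one, and take $s=\e^{\theta_0/12}$. By \eqref{tail} and Proposition \ref{p_Q}, the event
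$$\{\cQ_\e\leq\e^{\theta_0},\;\Lambda_\e\leq s^{-\beta/6}\}$$
fails with probability at most $C\exp(-c\abs{\log\e}^d)$. On this event $\e\Lambda_\e\leq s$, and $\Xi\leq Cs^{\beta/2}$ for every admissible $U$. So Proposition \ref{p_error} bounds the error by $Cs^{\beta^2/4}$. For small $\e$ this is at most $\e^\theta$, with $\theta=\theta_0\beta^2/50$. After enlarging $C$ to cover the remaining values of $\e$, this proves the theorem for $\e^\theta\leq t\leq1/\e$.

Let $t\geq1/\e$. By \eqref{Lambda}, the error is always at most $C\Lambda_\e$. By \eqref{tail},
$$\PP(C\Lambda_\e>t)\leq C\e^{-d}\exp(-c\log^dt)\leq C\exp\big(-c\log^d(t/\e)\big),$$
which completes the proof.
\end{proof}

\section{The Optimality of the Results}\label{s_sharp}

This section proves Theorem \ref{t_sharp}, beginning with the example. Let $\Pi_v$, for $v\in\{\pm e_1,\dots,\pm e_d\}$, be independent Poisson processes of unit intensity on $\R^d$. For $\eta>0$, put
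$$A=I,\qquad b(x)=\eta\sum_v\big(1-\dist(x,\Pi_v)\big)_+\,v.$$
This field is stationary, isotropic and of finite range, and its supremum and Lipschitz constant are at most $C\eta$. So it satisfies the hypotheses of \cite{SZ} when $\eta$ is small.

With probability at least $\exp(-C\rho^d)$, every $\Pi_v$ avoids $B_{\rho+1}\cap\{x\cdot v<1\}$ and comes within $\frac12$ of every point of $\ov B_\rho\cap\{x\cdot v\geq1\}$. For $x\in\ov B_\rho$, the coefficient of $v$ in $b(x)$ then vanishes if $x\cdot v\leq0$, and it is at least $\eta/2$ if $x\cdot v\geq1$. Hence $b(x)\cdot x\geq\eta\abs x/(2\sqrt d)$ for $d\leq\abs x\leq\rho$. Since $b$ and $-b$ have the same law, \eqref{nestling} holds.

From now on, consider any nestling environment satisfying \eqref{steady}, and put $c_1=c_0/\nu$.

\begin{proof}[Proof of Theorem \ref{t_sharp}(ii)]
Suppose that the event in \eqref{nestling} occurs with the minus sign. Let $\phi$ be a fixed smooth function equal to $e^{c_1\abs x}$ outside $B_1$. For $d\leq\abs x\leq\rho$,
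$$L\phi\leq c_1\phi\,\Big(\frac{\nu c_1}2+\frac{\nu d}{2\abs x}-c_0\Big),$$
which is nonpositive once $\abs x\geq\nu d/c_0$. So $L\phi\leq C$ in $B_\rho$, and It\^o's formula gives $E_0(\tau_{B_\rho})\geq ce^{c_1\rho}$ for large $\rho$.

Take $\rho=C\log(t/\e)$ with $C$ large. In the stated range of $t$ one has $\rho\leq1/\e$ and $(1+t)\e^{-2}\leq2(t/\e)^4$. Hence $u^\e(0)\geq c\e^2e^{c_1\rho}>\ov u(0)+t$, on an event of probability at least $\exp(-C\rho^d)$.
\end{proof}

Part (i) requires a dense supply of small balls that are unusually hard to hit.

\begin{lem}\label{l_repel}
There is $a>0$ such that, almost surely, for all large integers $R$, every cube of side $R^{1/d}$ in $B_R$ with edges parallel to the axes contains a point $y$ for which
\begin{equation}\label{hidden}
P_x(T_{\ov B_d(y)}<\infty)\leq\exp\big(-2a(\log R)^{1/d}\big)\abs{x-y}^{2-d}\quad\textrm{whenever }\abs{x-y}\geq R^{1/2}.
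\end{equation}
\end{lem}

\begin{proof}
Put $S=R^{1/(2d)}$ and $\rho=a'(\log R)^{1/d}$, with $a'$ so small that the right side of \eqref{nestling} is at least $R^{-1/4}$. Let $\mathcal A(0)$ be the intersection of the event in \eqref{nestling}, with the plus sign, and the event that
\begin{equation}\label{outside}
B_r(x)\textrm{ is good whenever }\abs x\leq S\textrm{ and }\abs x^{1/2}\leq r\leq\tfrac12(\abs x-\rho).
\end{equation}
The balls in \eqref{outside} have radius at least $\rho^{1/2}$ and lie at distance at least $\rho^{1/2}$ from $B_\rho$. For large $R$ the two events are therefore independent, and Proposition \ref{p_good} gives $\PP(\mathcal A(0))\geq\frac12R^{-1/4}$.

The translates $\mathcal A(y)$, $y\in5S\Z^d$, are independent. Each cube in the statement contains one of at most $CR^d$ blocks of $cR^{1/2}$ such points. By the Borel--Cantelli lemma, almost surely for large $R$, each cube contains a point $y$ for which $\mathcal A(y)$ occurs. By \eqref{Omega}, $\cX(y)\leq S$, and then $\cX(y)\leq2\rho$ by \eqref{outside}. Translate so that $y=0$.

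From a point $\rho v\in\partial B_\rho$, force the path radially to $(\rho+4\rho^{1/2})v$ by \eqref{force}. Then follow the chain
$$x_i=(\rho+t_i)v,\qquad t_i=4\rho^{1/2}(\tfrac32)^i,\qquad r_i=t_i/2,$$
until $t_n\geq\rho^2$. It has length at most $C\log\rho$, and its balls are good by \eqref{outside}. From its end, the path never returns to $\ov B_{2\rho}$ with probability at least $\frac12$, by Lemma \ref{l_hit}. So from any point of $\partial B_\rho$, the diffusion avoids $\ov B_{\rho/2}$ forever with probability at least $\pi=\exp(-C\rho^{1/2})$.

The outward drift gives $Le^{-c_1\abs x}\leq0$ for $d\leq\abs x\leq\rho$. Hence $M=\sup_{\abs x=\rho/2}P_x(T_{\ov B_d}<\infty)$ satisfies
$$M\leq e^{-c_1(\rho/2-d)}+(1-\pi)M,$$
and so $M\leq e^{-c_1\rho/3}$ for large $R$. For $\abs x\geq2\rho$, Lemma \ref{l_hit} gives
$$P_x(T_{\ov B_d}<\infty)\leq CM(\rho/\abs x)^{d-2}\leq e^{-c_1\rho/4}\abs x^{2-d}.$$
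This is \eqref{hidden} with $a=c_1a'/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_sharp}(i)]
Fix $\omega\in\Omega_0$ for which the conclusion of Lemma \ref{l_repel} holds. The domain will be the complement in $B_1$ of a Cantor set.

\emph{The construction.} Let $F_0$ be the closed cube of side $\e_0=1/(4d)$ centered at the origin. Suppose that $F_{n-1}$ is a disjoint union of closed cubes of side $\e_{n-1}$. Choose $\e_n$, the reciprocal of a large integer, and then $\ell_n$ with $\e_{n-1}/\ell_n\in\mathbb N$, such that
\begin{equation}\label{lambda}
\lambda_n:=\e_n^{d-2}\ell_n^{-d}\quad\textrm{satisfies}\quad1\leq\lambda_n\exp\big(-a\abs{\log\e_n}^{1/d}\big)\leq2^d.
\end{equation}
As $\e_n\to0$, one has $\ell_n=\e_n^{1-2/d+o(1)}$ and $\lambda_n=\e_n^{-o(1)}\to\infty$. So $\e_n$ can be taken small enough that Lemma \ref{l_repel} applies with $R=1/\e_n$ and
\begin{equation}\label{scales}
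6\e_n^{1-1/d}\leq\ell_n\leq\frac{\lambda_n^{-1/2}}{2d},\qquad\lambda_n\geq\e_{n-1}^{-4}.
\end{equation}
Divide each cube of $F_{n-1}$ into cells of side $\ell_n$. The concentric cube of side $\ell_n/3$ in each cell contains a point $\e_ny$ for which $y$ satisfies \eqref{hidden}. Choose one such point in each cell, and let $F_n$ be the union of the closed cubes of side $\e_n$ centered at these points. Each of them is at distance at least $\ell_n/4$ from the boundary of its cell. Put $F=\bigcap_nF_n$ and $U=B_1\setminus F$. The set $U$ is connected, being the increasing union of the connected sets $B_1\setminus F_n$.

\emph{The capacity of $F$.} Let $\mu$ be the probability measure on $F$ which gives all cubes of $F_n$ the same mass. Write this mass as $D_n\e_n^d$, so that $D_n\e_n^d=D_{n-1}\ell_n^d$. By \eqref{lambda} and \eqref{scales},
\begin{equation}\label{density}
D_n\e_n^2=D_{n-1}/\lambda_n\leq\tfrac12D_{n-1}\e_{n-1}^2.
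\end{equation}
Let $Q$ be a cube of side $r$ which is a union of cells of side $\ell_n$ inside one cube of $F_{n-1}$. Then $\mu(Q)=D_{n-1}r^d$. Fix $x\in\R^d$. All cubes of $F_n$ in $Q$, with at most one exception, lie at distance at least $\ell_n/4$ from $x$. The potential at $x$ of each of these is at most $C$ times the potential of the same mass spread uniformly over its cell. Together they contribute at most $CD_{n-1}r^2$. Repeat the argument inside the exceptional cube, and so on. Since $\mu$ has no atoms, \eqref{density} gives
$$\int_Q\Gamma(x-y)\,\mu(dy)\leq C\Big(D_{n-1}r^2+\sum_{k\geq n}D_k\e_k^2\Big)\leq CD_{n-1}(r^2+\lambda_n^{-1}).$$
If $x_0\in F$ and $\lambda_n^{-1/2}\leq r\leq\e_{n-1}$, then by \eqref{scales} the ball $\ov B_r(x_0)$ contains such a cube of side comparable to $r$. Therefore
\begin{equation}\label{thick}
\capa(F\cap\ov B_r(x_0))\geq cr^{d-2}\quad\textrm{for }x_0\in F\textrm{ and }\lambda_n^{-1/2}\leq r\leq\e_{n-1}.
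\end{equation}

\emph{The regularity of $U$.} Let $\e_n^2\leq s\leq\e_{n-1}^2$, and put $\varrho=\max(s,\lambda_n^{-1/2})\leq\e_{n-1}^2$. Then \eqref{thick} holds for all $r\in[\varrho,\varrho^{1/2}]$. For each such $r$, by \eqref{potential}, Brownian motion started in $\ov B_r(x_0)$ hits $F$ before leaving $B_{2r}(x_0)$ with probability at least $c$. Started within $s$ of $x_0\in F$, it therefore leaves $B_{\varrho^{1/2}}(x_0)$ before hitting $F$ with probability at most $C\varrho^c$. Hence $w_U\leq C\varrho+C\varrho^c$ within distance $s$ of $F$. Also $w_U\leq Cs$ within distance $s$ of $\partial B_1$. Since $\abs{\log\e_n}\geq\frac12\abs{\log s}$, \eqref{lambda} now gives \eqref{threshold} with a deterministic $\kappa_*>0$.

\emph{The failure of homogenization.} Let $\abs x=\frac12$. The set $F_n\subset B_{1/4}$ consists of at most $\ell_n^{-d}$ cubes, each contained in a ball $\e_n\ov B_d(y)$ for which \eqref{hidden} holds. By \eqref{lambda},
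$$P^{\e_n}_x(T_F<\infty)\leq C\ell_n^{-d}\e_n^{d-2}\exp\big(-2a\abs{\log\e_n}^{1/d}\big)\leq C\exp\big(-a\abs{\log\e_n}^{1/d}\big)\to0.$$
Since $\cQ_\e\to0$, the mean exit times from $B_1$ converge uniformly to $w_{B_1}$. By the strong Markov property at $T_F$,
$$u^{\e_n}(x)=E^{\e_n}_x(\tau_U)\to w_{B_1}(x).$$
But $F$ has positive capacity, so $\ov u(x)=w_U(x)<w_{B_1}(x)$.
\end{proof}

\end{document}
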